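\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\Sm}{\mathrm{Sm}}
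\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Corr}{\mathrm{Corr}^{\mathrm{fr}}}
\newcommand{\ul}{\underline}
\newcommand{\lr}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Transfers on contracted sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a perfect field and $M$ a strictly homotopy invariant sheaf on $\Sm_k$. Morel constructed transfers on the contraction $M_{-1}$ from a choice of generators of a field extension, and conjectured that they do not depend on this choice. Bachmann and Yakerson conjectured that $\ul\pi_0(f_qM)$ is a homotopy module for all $q \ge 1$. We disprove Morel's conjecture, and the remaining case $q=1$ of the second conjecture, whenever $k$ has a finite extension of even degree. We also determine for which sheaves $M$ the two statements hold: in every characteristic, the only obstruction is the projection formula for separable quadratic extensions. It follows that they hold after inverting $2$ if and only if $k$ is not formally real.
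\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Contractions and their transfers}
Let $k$ be a perfect field, and write $\HI(k)$ for the category of strictly homotopy invariant Nisnevich sheaves of abelian groups on $\Sm_k$. The \emph{contraction} of $M \in \HI(k)$ is the sheaf $M_{-1}(X) = \ker(M(X \times \Gm) \to M(X \times 1))$. Suppose that $L/K$ is a finite separable extension of fields over $k$. A generator $z$ of $L$ turns $\Spec L$ into a closed point of $\PP^1_K$, and so yields a transfer
\[ \Tr^z\colon M_{-1}(L) \cong H^1_{z}(\PP^1_K, M) \to H^1(\PP^1_K, M) \cong M_{-1}(K). \]
This construction is due to Morel \cite[Chapters 4 and 5]{Mor12}, and follows that of Bass--Tate for Milnor $K$-theory. By twisting and composing, it extends to any finite extension equipped with a sequence of generators. Morel proved that the outcome is independent of the generators if $M$ is itself a contraction. The assertion that this is so for every $M$ is known as \emph{Morel's conjecture} on transfers; see \cite[Remark 4.31]{Mor12} and \cite{Fel21}.

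\subsection*{$\Gm$-stabilization}
The homotopy sheaves of a $\PP^1$-spectrum are homotopy modules, and these have canonical transfers. Bachmann--Yakerson \cite{BY20} showed that $M_{-2}$ is always a homotopy module. They then conjectured that for every $M \in \HI(k)$ and $q \ge 1$ the sheaf $\ul\pi_0(f_qM)$ is a homotopy module. Here $f_q$ is the $q$-effective cover in the category $\SH^{S^1}(k)$ of $S^1$-spectra. The conjecture amounts to a Freudenthal theorem for $\Gm$ in degree zero. For $q=1$ it predicts that the stabilization map
\[ s_X\colon \F_1X := \ul\pi_0\big(\Sigma^\infty_{S^1}X_+ \wedge \Gm\big) \to \ul\pi_0\big(\Sigma^\infty_{\PP^1} X_+ \wedge \Gm\big)_0 =: \E_1X \]
is an isomorphism for all $X \in \Sm_k$.

Bachmann \cite{Bac23} proved the conjecture for $q \ge 3$. The case $q=2$ is also known; see \cite{Fel21} and \cite[Theorem 2.2.30]{ABH23}. In favour of the case $q=1$ there is Levine's theorem that the positive slices of an $S^1$-spectrum have transfers \cite{Lev10}. As far as we know, both this case and Morel's conjecture have remained open.

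\subsection*{Main results}
Our first result is that the two conjectures are false.

\begin{theorem*}[see Theorem \ref{thm:counter} and Corollary \ref{cor:counter}]
Let $k$ be a perfect field which has a finite extension of even degree. There exist $M \in \HI(k)$ and a separable quadratic extension $L/K$ of fields over $k$ such that $\Tr^z\colon M_{-1}(L) \to M_{-1}(K)$ depends on the generator $z$. The sheaf $\ul\pi_0(f_1M)$ is not a homotopy module, and $s_X$ fails to be injective for some $X$ of dimension zero.
\end{theorem*}

This applies to finite fields, number fields, $p$-adic fields and $\R$. The second result says that nothing can go wrong beyond quadratic extensions. Recall that $M_{-1}(K)$ is a module over the Grothendieck--Witt ring $GW(K)$. We call $M$ \emph{balanced} if $\Tr^z$ is $GW(K)$-linear for every separable quadratic extension $L/K$ and every generator $z$.

\begin{theorem*}[see Proposition \ref{prop:epi}, Theorem \ref{thm:main} and Corollary \ref{cor:criterion}]
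Let $k$ be any perfect field. For $X \in \Sm_k$, the map $s_X$ exhibits $\E_1X$ as the largest balanced quotient of $\F_1X$. For $M \in \HI(k)$, the following are equivalent.
\begin{enumerate}
\item $M$ is balanced.
\item Morel's conjecture holds for $M$.
\item $M_{-1}$ is an effective homotopy module, with finite \'etale transfers given by the maps $\Tr^z$.
\item $\ul\pi_0(f_1M)$ is a homotopy module.
\end{enumerate}
\end{theorem*}

Combining the two theorems settles the question away from the prime $2$.

\begin{corollary*}[see Corollary \ref{cor:half}]
If $k$ is not formally real, then both conjectures hold for all sheaves of $\Z[1/2]$-modules, and $s_X[1/2]$ is an isomorphism. If $k$ is formally real, then both fail even for sheaves of $\Q$-vector spaces.
\end{corollary*}

Morel's conjecture with rational coefficients is asserted in \cite{Fel21}. The corollary confirms and refines that assertion over fields which are not formally real, and shows that this restriction is necessary. Example \ref{ex:real} gives an independent topological check over $\R$. One case is left undecided, namely the integral statement over fields all of whose finite extensions have odd degree; see Remark \ref{rmk:open}.

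\subsection*{Finite \'etale transfers}
The strategy for the second theorem is taken from Bachmann's work on motivic Tambara functors \cite{Bac21}. There a universal property is verified in two steps. Unramifiedness reduces the problem to fields, and over fields the free effective homotopy module on a scheme is generated by finite \'etale transfers of its points \cite[Section 6]{Bac21}. We treat $\E_1X$ in the same way. In \cite{Bac21}, inseparable extensions are avoided by passing to perfect fields and inverting the characteristic. We avoid them by passing to the generic points of a smooth moduli space of correspondences, which costs nothing in any characteristic. What is left to check lives in codimension one, where only quadratic algebras intervene.

Other ingredients are borrowed as well. The reduction to quadratic algebras along a discriminant is modelled on Serre's splitting principle \cite[\S 24]{GMS03}. Smooth moduli of framed correspondences were introduced in \cite[\S 5.1]{EHKSY21}. Construction \ref{con:Phi} is the familiar passage from symbols to zero-cycles on the pair $(\A^1,\{0,1\})$, as in \cite{Tot92} and \cite{BY20}. The group law in Lemma \ref{lem:extension} is obtained by the argument which Serre uses for abelian varieties \cite[VII, \S 15]{Ser88}.

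\subsection*{Overview of the article}
Section \ref{sec:background} lists the results from the literature on which we rely.

In Section \ref{sec:transfers} we recall the transfers on $M_{-1}$, compute how they change under an affine change of generator, and define balanced sheaves.

In Section \ref{sec:counter} we construct the counterexample. It is an extension of a one-dimensional anisotropic torus by a quotient of the Witt sheaf.

In Section \ref{sec:I} we introduce oriented correspondences, and describe their moduli space in codimension at most one.

In Section \ref{sec:II} we use this description to establish the universal property of $\E_1X$, and deduce the remaining results.

\section{Background and notation}
\label{sec:background}

We fix a perfect field $k$ of arbitrary characteristic. All fields are extensions of $k$, and $\Sm_k$ consists of the smooth separated $k$-schemes of finite type. Sheaves and cohomology are taken in the Nisnevich topology, and are extended to essentially smooth schemes by continuity. The coordinate on $\A^1 \subset \PP^1$ is $t$, and $\partial$ denotes a boundary map to cohomology with supports.

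Let $M \in \HI(k)$ and $n \in M_{-1}(S) \subset M(S \times \Gm)$. For a unit $u$ on $S$ we write $[u]n \in M(S)$ for the pullback of $n$ along the graph of $u$. A unit $v$ acts on $M_{-1}(S) \cong M(S \times \Gm)/M(S)$ by translation. We denote this action by $\lr v$, so that
\begin{equation} \label{eq:symbol}
[vu]n = [v]n + [u]\lr v n.
\end{equation}
The following facts are due to Morel and Morel--Voevodsky; see \cite[\S 4]{Mor04}, \cite[\S 6]{Mor05}, \cite[Chapters 2 and 3]{Mor12} and \cite[\S 3.2]{MV99}.
\begin{enumerate}
\item[(S1)] The category $\HI(k)$ is the heart of the homotopy $t$-structure on $\SH^{S^1}(k)$. Among abelian sheaves it is closed under kernels, colimits and extensions. Its objects are \emph{unramified}. That is, a section over $S \in \Sm_k$, or over a henselization of $S$, is determined by its values at the generic points; and a section over the generic points of $S$ extends to $S$ if it extends over $\OO^h_{S,s}$ for every point $s$ of codimension one.
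\item[(S2)] Contraction is an exact endofunctor of $\HI(k)$, and $\ul\pi_i(\Omega_\Gm E) \cong \ul\pi_i(E)_{-1}$ for $E \in \SH^{S^1}(k)$.
\item[(S3)] For a field $K$, the operators $\lr v$ make $M_{-1}(K)$ into a $GW(K)$-module. In particular $\lr v^2 = 1$.
\item[(S4)] Let $D \subset S$ be a smooth divisor with equation $\pi$, and $T \subset D$ a closed subset. There are natural isomorphisms $H^i_T(S,M) \cong H^{i-1}_T(D,M_{-1})$. For $T=D$ and $n \in M_{-1}(S)$, the class $\partial([\pi]n)$ corresponds to $n|_D$.
\end{enumerate}
From homotopy invariance and (S4) one obtains
\begin{equation} \label{eq:P1}
M(\PP^1_S) = M(S), \qquad H^1(\PP^1_S,M) = H^1(S,M) \oplus M_{-1}(S),
\end{equation}
where the second summand is embedded by $n \mapsto \partial([t]n) \in H^1_{0 \times S}(\A^1_S,M)$.

As in \cite[Section 2]{Bac21}, we write $\HI_0(k)$ for the category of effective homotopy modules and $\E Y = \ul\pi_0(\Sigma^\infty_{\PP^1}Y_+)_0$ for the free one on $Y \in \Sm_k$. The forgetful functor $\HI_0(k) \to \HI(k)$ is exact and preserves colimits. We say that a sheaf \emph{is a homotopy module} if it is the degree zero part of one; by passing to the effective cover, this means that it comes from $\HI_0(k)$. The sheaves $\F_1X$ and $\E_1X$ of the introduction satisfy
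\[ \Hom_{\HI(k)}(\F_1X,M) = M_{-1}(X), \qquad \Hom_{\HI_0(k)}(\E_1X,N) = N_{-1}(X), \]
and $\E(X \times \Gm) = \E X \oplus \E_1X$.

A \emph{framed correspondence} from $S$ to $Y$ consists of a finite syntomic morphism $Z \to S$, a trivialization of its cotangent complex $L_{Z/S}$ in the $K$-theory space $K(Z)$, and a map $g\colon Z \to Y$. These form a space $\Corr(S,Y)$, which is a commutative monoid under disjoint union. We need three facts about them. The first two come from the recognition principle of \cite[\S 3.5]{EHKSY21}, which rests on the work of Garkusha--Panin \cite{GP21}; see also \cite[Theorem 5.14]{BY20}. For the third see \cite[\S 3]{EHKSY20}.
\begin{enumerate}
\item[(F1)] $\HI_0(k)$ is the category of homotopy invariant sheaves of abelian groups with framed transfers. In particular its objects have finite \'etale transfers $\tr$, which commute with base change and are additive for disjoint unions.
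\item[(F2)] $\E Y$ is the sheaf associated with the presheaf of $\A^1$-homotopy classes in $\pi_0\Corr(-,Y)^{\mathrm{gp}}$. Hence for $M \in \HI(k)$, maps of sheaves $\E Y \to M$ are the same as additive maps of presheaves $\pi_0\Corr(-,Y) \to M$.
\item[(F3)] If $Z$ is \'etale over a field $K$, a framing of $Z$ is up to homotopy a unit $w$ on $Z$. The resulting correspondence acts on $N \in \HI_0(k)$ by $\tr_{Z/K} \circ \lr w \circ g^*$. The action of $\lr w$ on $N$ is compatible with \eqref{eq:symbol}, in the sense that $\lr w([u]n) = [u]\lr w n$.
\end{enumerate}

\section{Transfers on the contraction}
\label{sec:transfers}

In this section $M \in \HI(k)$, and $S$ is essentially smooth and henselian local, for example the spectrum of a field. A \emph{generator} of a finite $S$-scheme $Z$ is a function $z$ on $Z$ which defines a closed immersion $Z \to \A^1_S$.

\begin{construction} \label{con:transfer}
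Let $Z \to S$ be finite \'etale, with generator $z$. The graph $\Gamma_z \subset \A^1_Z$ is open and closed in the preimage of $z(Z) \subset \A^1_S$, and maps isomorphically to $z(Z)$. By (S4) and excision we get an isomorphism
\[ \theta_z\colon M_{-1}(Z) \xrightarrow{\;n \mapsto \partial([t-z]n)\;} H^1_{\Gamma_z}(\A^1_Z,M) \cong H^1_{z(Z)}(\A^1_S,M). \]
We define $\Tr^z\colon M_{-1}(Z) \to M_{-1}(S)$ as the composite of $\theta_z$ with the map to $H^1(\PP^1_S,M) \cong M_{-1}(S)$.
\end{construction}

Both $\theta_z$ and $\Tr^z$ are natural in $M$, commute with base change, and are additive for disjoint unions. If $Z$ is the spectrum of a field and $f$ is the minimal polynomial of $z$, then $f$ and $f'(z)(t-z)$ agree to first order along $\Gamma_z$. So $\Tr^z$ is Morel's geometric transfer corrected by $\lr{f'(z)}$, which is the transfer appearing in his conjecture.

\begin{lemma} \label{lem:affine}
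Let $S = \Spec K$, $v \in K^\times$ and $b \in K$. Then $\Tr^{vz+b}(n) = \lr v \Tr^z(\lr v n)$.
\end{lemma}
\begin{proof}
Let $\phi$ be the automorphism $t \mapsto vt+b$ of $\PP^1_K$. By \eqref{eq:symbol} we have
\[ \phi^*\theta_{vz+b}(n) = \partial([v(t-z)]n) = \theta_z(\lr v n). \]
Translations act trivially on $H^1(\PP^1_K,M)$, by homotopy invariance. The case $Z=S$, $z=b=0$ of the formula therefore shows that $\phi^*$ acts on $H^1(\PP^1_K,M) \cong M_{-1}(K)$ by $\lr v$. Thus $\lr v\Tr^{vz+b}(n) = \Tr^z(\lr v n)$, and we conclude by (S3).
\end{proof}

Any two generators of a quadratic algebra differ by an affine transformation. Hence the two conditions in the following definition are equivalent.

\begin{definition} \label{def:balanced}
The sheaf $M$ is \emph{balanced} if for every field $K$ and every \'etale $K$-scheme $Z$ of degree $2$, the maps $\Tr^z\colon M_{-1}(Z) \to M_{-1}(K)$ are $GW(K)$-linear; equivalently, if they do not depend on $z$.
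\end{definition}

If $Z$ is split then $\Tr^z$ is the sum map, so only quadratic field extensions matter.

\begin{lemma} \label{lem:module}
Suppose that $M$ is a homotopy module. Let $Z$ be finite \'etale over a field $K$, with generator $z$, and let $n \in M_{-1}(Z)$.
\begin{enumerate}
\item For a unit $a$ on $Z$, the section $m = \tr([a(t-z)]n) \in M(\A^1_K \setminus z(Z))$ satisfies $\partial m = \theta_z(\lr a n)$.
\item We have $\Tr^z(n) = \tr(n)$. In particular $M$ is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $p\colon \PP^1_Z \to \PP^1_K$ is finite, $p_*$ is exact on small Nisnevich sites. So $\tr\colon p_*M \to M$ induces maps on cohomology with supports, which commute with $\partial$. Over the henselization of $\PP^1_K$ at a point of $z(Z)$, the covering $p$ is the disjoint union of a section through $\Gamma_z$ and a part which misses $\Gamma_z$. It follows that $\tr\,\partial([t-z]n) = \theta_z(n)$. Together with \eqref{eq:symbol} this proves (1).

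The classes $\partial([t-z]n)$ and $\partial([t]n)$ have the same image in $H^1(\PP^1_Z,M)$, by homotopy invariance. The transfer of the second is $\partial([t]\tr n)$, by base change. This proves (2).
\end{proof}

\begin{corollary} \label{cor:necessary}
If $\ul\pi_0(f_1M)$ is a homotopy module, then $M$ is balanced.
\end{corollary}
\begin{proof}
The functor $\Omega_\Gm$ inverts $f_1M \to M$. By (S2), the map $\ul\pi_0(f_1M) \to M$ thus induces an isomorphism on contractions. This isomorphism commutes with the $\Tr^z$, so Lemma \ref{lem:module}(2) applies.
\end{proof}

\section{Extensions of a quadratic torus}
\label{sec:counter}

Let $L/k$ be a separable quadratic field extension with generator $z$. Put $Z = \Spec L$, viewed as a closed point of $\PP^1_k$ via $z$, and let
\[ Q = \PP^1_k \setminus Z. \]
The element $x - yz$ is invertible precisely when $[x:y]$ lies outside of $Z$. This identifies $Q$ with the torus $R_{L/k}\Gm/\Gm$, with identity element $\infty$. As a sheaf, $Q$ is the cokernel of $\Gm \to R_{L/k}\Gm$. Pushforward along a finite morphism is exact, so $R_{L/k}$ preserves strict homotopy invariance, and hence $Q \in \HI(k)$.

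\begin{lemma} \label{lem:extension}
Let $C \in \HI(k)$ vanish on all smooth $L$-schemes, and let $c \in C_{-1}(k)$. There is an exact sequence
\[ 0 \to C \to M \to Q \to 0 \]
in $\HI(k)$ and an element $n \in M_{-1}(L)$ such that $\Tr^z(n) = c$ in $M_{-1}(k)$.
\end{lemma}
\begin{proof}
\textbf{Cohomology of $Q^r$.}
Let $U \in \Sm_k$. By excision, the cohomology of $\PP^1 \times U$ with supports in $Z \times U$ can be computed on $\PP^1_L \times U$. With coefficients in $C$ it therefore vanishes, and $H^*(Q \times U,C) = H^*(\PP^1 \times U,C)$. Treating one factor at a time, we find that $H^*(Q^r,C) = H^*((\PP^1)^r,C)$. Now \eqref{eq:P1} gives
\begin{equation} \label{eq:rigid}
C(Q^r) = C(k), \qquad H^1(Q \times Q,C) = p_1^*H^1(Q,C) \oplus p_2^*H^1(Q,C).
\end{equation}

\textbf{The extension.}
View $c$ as a class in $H^1(\PP^1,C)$, and let $M \to Q$ be a $C$-torsor whose class is $\gamma = c|_Q$. Pick $e \in M(k)$ above the identity of $Q$. Write $\mu$ for the multiplication of $Q$. The class $\mu^*\gamma - p_1^*\gamma - p_2^*\gamma$ is trivial on both axes of $Q \times Q$, so it is zero by \eqref{eq:rigid}. Hence $\mu$ lifts to a map $M \times M \to M$ which is equivariant for the sum $C \times C \to C$. We normalize the lift so that $(e,e) \mapsto e$.

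Two equivariant maps $M^r \to M$ over the same map $Q^r \to Q$ differ by an element of $C(Q^r) = C(k)$. So they are equal if they agree at $(e,\dots,e)$. Taking $r=1,2,3$, we see that our operation is unital, commutative and associative. It has inverses, because the shearing map of $M \times M$ is a map of torsors over an automorphism of $Q \times Q$. Thus $M$ is an extension of $Q$ by $C$ in abelian sheaves, and $M \in \HI(k)$ by (S1).

\textbf{The element $n$.}
Up to sign, $\gamma$ is the boundary of $\mathrm{id} \in Q(Q)$. So it maps to zero in $H^1(Q,M)$. The exact sequence
\[ H^1_Z(\PP^1,M) \to H^1(\PP^1,M) \to H^1(Q,M) \]
now shows that $c$ is the image of $\theta_z(n)$ for some $n \in M_{-1}(L)$. This means that $\Tr^z(n) = c$.
\end{proof}

\begin{theorem} \label{thm:counter}
There exist $M \in \HI(k)$ and $n \in M_{-1}(L)$ such that, for the extension $L(v)/k(v)$ of rational function fields,
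\[ \Tr^{vz}(n) \ne \Tr^z(n) \in M_{-1}(k(v)). \]
If $k$ is formally real and $L = k(\sqrt{-1})$, then moreover $\Tr^{-z}(n) - \Tr^z(n) \in M_{-1}(k)$ has infinite order.
\end{theorem}
\begin{proof}
Let $\ul W$ be the unramified Witt sheaf of symmetric bilinear forms, and let $C$ be the cokernel of $\tr\colon R_{L/k}\ul W \to \ul W$. Then $C \in \HI(k)$. It vanishes on $L$-schemes, since over these the transfer is along a split covering. Forms transferred from $L$ have even rank, so $1$ is not zero in
\[ C(k) = W(k)/\tr W(L). \]
Multiplication by $\lr t - 1$ is an isomorphism $\ul W \to \ul W_{-1}$ \cite[Chapter 3]{Mor12}. It commutes with transfers and with the operators $\lr v$. By (S2) it induces an isomorphism $C \cong C_{-1}$. Let $c \in C_{-1}(k)$ correspond to $1$, and take $M$ and $n$ as in Lemma \ref{lem:extension}.

On $L$-schemes we have $M = Q \cong \Gm$. So there $M_{-1} \cong \Z$, and all the operators $\lr v$ are trivial. For any field $K$ and any $v \in K^\times$, Lemma \ref{lem:affine} therefore gives
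\[ \Tr^{vz}(n) - \Tr^z(n) = (\lr v - 1)c \in C_{-1}(K) \subset M_{-1}(K). \]
Under $C_{-1} \cong C$, this is the class of $\lr v - 1$ in $C(K)$.

Let $K = k(v)$. The section $\lr v - 1 \in C(\Gm)$ is the image of $1$ under $C(k) \cong C_{-1}(k) \subset C(\Gm)$. So it is not zero, and by unramifiedness it remains nonzero in $C(K)$. This proves the first claim.

For the second claim take $K=k$ and $v=-1$. The group $W(L)$ is torsion, so the signature at an ordering of $k$ factors through $C(k)$. It sends $\lr{-1} - 1$ to $-2$.
\end{proof}

\begin{corollary} \label{cor:counter}
Suppose that $k$ has a finite extension of even degree. Then there is a sheaf $M \in \HI(k)$ which is not balanced. Morel's conjecture fails for $M$, and $\ul\pi_0(f_1M)$ is not a homotopy module. Moreover there is a finite extension $L/k$ such that for $X = \Spec L$, the contraction of $s_X$ is not injective.
\end{corollary}
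\begin{proof}
Choose a finite Galois extension $L/k$ of even degree, and let $k'$ be the fixed field of an involution. Theorem \ref{thm:counter} provides $M' \in \HI(k')$ and $n \in M'_{-1}(L)$. Put $M = R_{k'/k}M'$. On $k'$-schemes, $M'$ is a direct factor of $M$. So $\Tr^{vz}(n) \ne \Tr^z(n)$ holds in $M_{-1}$ as well, and $M$ is not balanced. The claim about $\ul\pi_0(f_1M)$ follows from Corollary \ref{cor:necessary}.

The element $n$ is the image of the tautological section $n_0 \in (\F_1X)_{-1}(X)$ under a map $\F_1X \to M$. Hence $\Tr^{vz}(n_0) - \Tr^z(n_0) \ne 0$. By Lemma \ref{lem:module}(2), this difference is killed by $s_X$.
\end{proof}

\begin{example} \label{ex:real}
Over $k=\R$ the phenomenon can be seen in topology. Singular cochains on $X(\C)$ and on $X(\R)$ are both homotopy invariant and satisfy Nisnevich descent. So the relative cochains define an $S^1$-spectrum, and the sheaf $M$ associated with $X \mapsto H^1(X(\C),X(\R);\Q)$ lies in $\HI(\R)$. By (S2),
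\[ M_{-1}(\R) = H^2(\PP^1(\C),\PP^1(\R);\Q) = \Q^2, \qquad M_{-1}(\C) = \Q^2. \]
The first group has a basis indexed by the two hemispheres, and the second has one indexed by the two $\R$-embeddings $\sigma\colon \C \to \C$. The transfer $\Tr^z$ sends $\sigma$ to the hemisphere containing $\sigma(z)$. Thus $\Tr^{i} \ne \Tr^{-i}$.
\end{example}

\section{Oriented correspondences I: general position}
\label{sec:I}

In this section $X$ is a smooth affine $k$-scheme. Of a framing we shall only need to remember the determinant.

\begin{definition}
An \emph{oriented correspondence} over a scheme $S$ is a tuple $\alpha = (Z,o,g,u)$, where $Z \to S$ is finite syntomic, $o$ is a trivialization of $\det L_{Z/S}$, $g\colon Z \to X$ is a morphism and $u$ is a unit on $Z$. We call $\alpha$ \emph{good} if $Z$ is \'etale over $S$, $u$ is a generator, and $u-1$ is a unit. We call $\alpha$ \emph{elementary} if it has one of the following types.
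\begin{enumerate}
\item[(I)] $u$ is a generator and $u-1$ is a unit.
\item[(II)] $Z$ is \'etale of degree $2$ and $u-1$ is a unit.
\item[(III)] $Z$ has degree $1$.
\end{enumerate}
\end{definition}

A framed correspondence from $S$ to $X \times \Gm$ has an underlying oriented correspondence. If $Z$ is \'etale, then $o$ differs from the canonical trivialization by a unit, which we always denote by $w$.

Let $B_d$ be the functor of oriented correspondences of degree $d$, together with a basis of the module $\OO_Z$.

\begin{lemma} \label{lem:smooth}
The functor $B_d$ is represented by a smooth $k$-scheme.
\end{lemma}
\begin{proof}
Commutative algebra structures on $\OO^d$ form an affine scheme of finite type, in which the syntomic ones form an open subscheme. This subscheme is smooth. Indeed, the obstruction to deforming an affine syntomic scheme along a square-zero extension lies in a group $\mathrm{Ext}^2(L_{Z/S},-)$, which vanishes, and a basis lifts to any deformation. The remaining data $(o,g,u)$ form a section of a smooth affine $Z$-scheme. They are parametrized by its Weil restriction, which is smooth and affine \cite[\S 7.6]{BLR90}.
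\end{proof}

\begin{proposition} \label{prop:position}
The universal oriented correspondence is good at every generic point of $B_d$. Over the henselization of $B_d$ at a point of codimension one, it is a disjoint union of elementary ones.
\end{proposition}
\begin{proof}
Let $Z$ be a scheme of finite type over an algebraically closed field, with a function $u$. By a \emph{degeneracy} of $(Z,u)$ we mean one of the following:
\begin{enumerate}
\item[(a)] a closed point at which $Z$ is not \'etale;
\item[(b)] a closed point at which $u=1$;
\item[(c)] an unordered pair of distinct closed points at which $u$ takes the same value.
\end{enumerate}
Call $(Z,u)$ \emph{bad} if it has two different degeneracies, or a point at which $du$ does not generate $\Omega_Z$. Both having a degeneracy and being bad are constructible conditions in families.

\textbf{A dimension count.}
Fix $r \ge 1$ and $N \ge 7$. Let $V$ be the affine space over $\bar k$ of tuples $(f_1,\dots,f_r,u)$ of polynomials of degree at most $N$ in $r$ variables. Such a tuple defines a pair $(\{f=0\},u)$. We claim that the tuples with a degeneracy have codimension at least $1$ in $V$, and that the bad ones have codimension at least $2$.

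The conditions in question involve $j \le 4$ distinct points $x_1,\dots,x_j \in \A^r$. Since $N \ge 7$, the $1$-jets of a tuple at these points can be prescribed freely. The equations $f(x_i)=0$ are $jr$ conditions, which offsets the choice of the points. A degeneracy imposes one more condition, of the form $\det df(x_i)=0$, $u(x_i)=1$ or $u(x_i)=u(x_{i'})$. Two different degeneracies impose two independent conditions. Finally, $du$ fails to generate at $x_1$ if and only if the $(r+1) \times r$ matrix of $(df,du)$ at $x_1$ has rank less than $r$. Such matrices have codimension $2$. This proves the claim.

\textbf{Deforming a point of $B_d$.}
Let $(Z_0,o,g,u)$, with a basis, be a $\bar k$-point of $B_d$. Embed $Z_0$ in some $\A^r$, with ideal $I$. The module $I/I^2$ is free of rank $r$. Choose $f_1,\dots,f_r \in I$ which generate it, and extend $u$ to a polynomial. For $N$ large this is a point $v_0 \in V$, and $Z_0$ is open and closed in $\{f=0\}$.

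Over the henselization of $V$ at $v_0$, the universal zero scheme has a finite open and closed subscheme $Z'$ with special fibre $Z_0$. It is syntomic, being cut out by $r$ equations in $\A^r$ with finite fibres. The universal function $u$ is a unit on $Z'$, and $o$, $g$ and the basis lift by Hensel's lemma. We obtain an \'etale neighbourhood $V'$ of $v_0$ and a map $V' \to B_d$ through the given point. The pairs $(Z,u)$ parametrized by $V'$ are open subschemes of those parametrized by $V$.

\textbf{Points of small codimension.}
Let $b \in B_d$ have codimension $c \le 1$. Suppose that the geometric fibre at $b$ has a degeneracy (if $c=0$) or is bad (if $c=1$). Then the same holds on a dense open subset $D$ of the closure of $b$. Since $B_d$ is smooth, $D$ is locally cut out by $c$ equations. Apply the previous step to a $\bar k$-point of $D$. The preimage of $D$ in $V'$ is nonempty and of codimension at most $c$. This contradicts the dimension count.

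So at a generic point there is no degeneracy, which means that the correspondence is good. At a point of codimension one, the geometric fibre is not bad, and in particular $u$ is unramified. If there is no degeneracy of kind (b) or (c), then $u$ embeds the closed fibre in $\A^1 \setminus 1$, and the correspondence has type (I) by Nakayama's lemma. Otherwise there is exactly one degeneracy, and $Z$ is \'etale. The point or pair of points involved is Galois stable, so it splits off over the henselization. This summand has type (III) or (II), respectively, and its complement has type (I).
\end{proof}

\section{Oriented correspondences II: main theorem}
\label{sec:II}

Let $S$ be essentially smooth and henselian local, and let $T \subset \A^1_S$ be a closed subset which misses the sections $0$ and $1$. For $M \in \HI(k)$ we have $H^1(\A^1_S,M)=0$. So every class in $H^1_T(\A^1_S,M)$ has the form $\partial m$, where $m \in M(\A^1_S \setminus T)$ is unique up to adding an element of $M(S)$. We put
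\[ \rho\colon H^1_T(\A^1_S,M) \to M(S), \qquad \partial m \mapsto m(0) - m(1). \]
This map commutes with base change and with enlarging $T$.

If $u$ and $u-1$ are units on a finite $S$-scheme $Z$, we set $z = u/(u-1)$. Then $z$ and $z-1$ are units, $z$ is a generator if and only if $u$ is, and
\begin{equation} \label{eq:line}
(1-u)(t-z) = u + (1-u)t.
\end{equation}
This function takes the value $u$ at $t=0$, and the value $1$ at $t=1$.

\begin{proposition} \label{prop:epi}
For every $X \in \Sm_k$, the map $s_X\colon \F_1X \to \E_1X$ is an epimorphism.
\end{proposition}
\begin{proof}
By Zariski descent we may assume that $X$ is affine. Write $P = \E_1X$, let $n_0 \in P_{-1}(X)$ be the tautological section, and let $\psi\colon P \to M$ be the cokernel of $s_X$. Thus $\psi(n_0)=0$. By (S1) and (F2) it suffices to show that $\psi[\alpha]=0$, where $[\alpha] \in P(K)$ is the class of a framed correspondence $\alpha$ from a finitely generated field $K$ to $X \times \Gm$.

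We first reduce to the case where $\alpha$ is good. After choosing a basis, $\alpha$ defines a rational point of $(B_d)_K$. Let $S$ be the henselization at this point, and $Z \to S$ the universal family. Both $Z$ and its closed fibre $Z_K$ are finite sums of local schemes. So $K_0(Z) \to K_0(Z_K)$ is bijective and $K_1(Z) \to K_1(Z_K)$ is surjective. It follows that $\alpha$ extends to a framed correspondence $\tilde\alpha$ over $S$. By unramifiedness it is enough to show that $\psi[\tilde\alpha]$ vanishes at the generic point of $S$. There $\tilde\alpha$ is good, by Proposition \ref{prop:position}.

So let $\alpha$ be good, over a field $K$. By (F3) we have $[\alpha] = \tr([u]n')$, where $n' = \lr w g^*n_0$. Consider
\[ m = \tr\big([u+(1-u)t]n'\big) \in P(\A^1_K \setminus z(Z)). \]
Then $m(0) = [\alpha]$ and $m(1)=0$. By \eqref{eq:line} and Lemma \ref{lem:module}(1), we have $\partial m = \theta_z(\lr{1-u}n')$. Hence
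\begin{equation} \label{eq:transfer-formula}
[\alpha] = \rho\,\theta_z\big(\lr{w(1-u)}g^*n_0\big).
\end{equation}
The right hand side involves only operations which are natural for maps in $\HI(k)$. Since $\psi(n_0)=0$, we get $\psi[\alpha]=0$.
\end{proof}

Formula \eqref{eq:transfer-formula} makes sense for sheaves without transfers, and we now take it as a definition. Fix a smooth affine scheme $X$, a sheaf $M \in \HI(k)$ and a section $n \in M_{-1}(X)$.

\begin{construction} \label{con:Phi}
For a good oriented correspondence $\alpha = (Z,o,g,u)$ over an essentially smooth henselian local scheme $S$, put
\[ \xi_\alpha = \theta_z\big(\lr{w(1-u)}g^*n\big) \in H^1_{z(Z)}(\A^1_S,M), \qquad \Phi(\alpha) = \rho(\xi_\alpha) \in M(S). \]
\end{construction}

This commutes with base change, and is additive for disjoint unions which are good. If $Z=S$, then \eqref{eq:symbol} and \eqref{eq:line} show that $\xi_\alpha$ is the boundary of $[u+(1-u)t]\lr w g^*n$. So in degree one,
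\begin{equation} \label{eq:degree-one}
\Phi(\alpha) = [u]\lr w g^*n.
\end{equation}

The next lemma is the only place where the hypothesis of being balanced enters the proof of Theorem \ref{thm:main}.

\begin{lemma} \label{lem:dvr}
Suppose that $M$ is balanced. Let $\OO$ be the henselization of a smooth $k$-scheme at a point of codimension one, with fraction field $F$. Let $\alpha$ be an elementary oriented correspondence over $\OO$ such that $\alpha_F$ is good. Then $\Phi(\alpha_F)$ lies in $M(\OO) \subset M(F)$.
\end{lemma}
\begin{proof}
For type (III) this follows from \eqref{eq:degree-one}. For the other types, let $T \subset \A^1_\OO$ be the zero scheme of the characteristic polynomial of $z$. It is finite over $\OO$ and misses $0$ and $1$, and $T_F = z(Z_F)$. Since $\rho$ commutes with base change, it suffices to extend $\xi_{\alpha_F}$ to a class in $H^1_T(\A^1_\OO,M)$.

\textbf{Type (I).}
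Here $z$ identifies $Z$ with $T$. By additivity we may assume that $Z$ is local. Let $U$ be the henselization of $\A^1_\OO$ at the closed point of $Z$. Then $Z$ is a closed subscheme of $U$, say with ideal $I$, and $H^1_T(\A^1_\OO,M) = H^1_Z(U,M)$. Since $X$ is smooth, $g$ extends to $\tilde g\colon U \to X$.

The complex $L_{Z/\OO}$ is $I/I^2 \to \OO_Z\,dt$. So $o$ corresponds to a generator of $I/I^2$, which we lift to a generator $\varphi$ of $I$. On $Z_F$ we have $d\varphi/dt = w^{\pm1}$; the sign is a matter of convention, and is irrelevant by (S3). Choose a unit $a$ on $U$ which extends $1-u$, and put
\[ \xi = \partial\big([a\varphi]\tilde g^*n\big) \in H^1_Z(U,M). \]
In the henselization of $\A^1_F$ at a point of $Z_F$, the function $a\varphi$ is the product of $t-z$ and a unit with value $(1-u)w^{\pm1}$. By \eqref{eq:symbol} and (S4), $\xi$ restricts to $\xi_{\alpha_F}$.

\textbf{Type (II).}
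We may assume that $\alpha$ does not have type (I). Let $\kappa$ be the residue field of $\OO$. Then $z$ is constant on the closed fibre of $Z$, so the closed fibre of $T$ is supported at a single rational point $x \in \A^1(\kappa)$. Consider the following diagram of localization sequences, with coefficients in $M$:
\[
\begin{CD}
H^1_T(\PP^1_\OO) @>>> H^1_{T_F}(\PP^1_F) @>>> H^2_x(\PP^1_\OO) \\
@VVV @VVV @VVV \\
H^1(\PP^1_\OO) @>>> H^1(\PP^1_F) @>>> H^2_{\PP^1_\kappa}(\PP^1_\OO).
\end{CD}
\]
By (S4), the right hand vertical map is $H^1_x(\PP^1_\kappa,M_{-1}) \to H^1(\PP^1_\kappa,M_{-1})$. Since $x$ is rational, this is an isomorphism, by \eqref{eq:P1}. So $\xi_{\alpha_F}$ extends as soon as its image in $H^1(\PP^1_F,M) = M_{-1}(F)$ comes from $H^1(\PP^1_\OO,M) = M_{-1}(\OO)$.

This image is $\Tr^z(n'_F)$, where $n' = \lr{w(1-u)}g^*n \in M_{-1}(Z)$. A quadratic algebra over a local ring has a generator; let $y$ be one for $Z$. Since $M$ is balanced, $\Tr^z(n'_F) = \Tr^y(n'_F)$. The latter is the restriction of $\Tr^y(n') \in M_{-1}(\OO)$.
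\end{proof}

\begin{theorem} \label{thm:main}
Let $k$ be a perfect field, $X \in \Sm_k$, and let $M \in \HI(k)$ be balanced. Then every morphism $\F_1X \to M$ factors uniquely through $s_X$. In other words, $\E_1X$ is the largest balanced quotient of $\F_1X$.
\end{theorem}
\begin{proof}
\textbf{Reduction to the affine case.}
Uniqueness is Proposition \ref{prop:epi}, and $\E_1X$ is balanced by Lemma \ref{lem:module}. So only the existence of a factorization has to be proved. If $\{U_i\}$ is an affine open cover of $X$, then $\E_1X$ is the coequalizer of $\bigoplus \E_1(U_i \cap U_j) \rightrightarrows \bigoplus \E_1U_i$. By uniqueness, factorizations over the $U_i$ glue. We may thus assume that $X$ is affine. Let $n \in M_{-1}(X)$ correspond to the given morphism.

\textbf{The universal section.}
By Proposition \ref{prop:position}, Construction \ref{con:Phi} gives a section of $M$ at each generic point of $B_d$. By the same proposition, Lemma \ref{lem:dvr} and additivity, it extends over the henselization at every point of codimension one. So by (S1) it extends uniquely to a section $\Phi_d \in M(B_d)$.

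Suppose that the universal correspondence is good at a point $b \in B_d$. Then it is good over the henselization at $b$, and there Construction \ref{con:Phi} agrees with $\Phi_d$, since it does so at the generic point. It follows that for every good correspondence $\alpha$ over a field, with any basis, the pullback of $\Phi_d$ is $\Phi(\alpha)$.

\textbf{Independence of the basis.}
The two pullbacks of $\Phi_d$ to $GL_d \times B_d$, along the projection and along the action, agree at all generic points by the previous step. Hence they are equal. Now let $\alpha$ be any oriented correspondence over $S \in \Sm_k$. Zariski locally on $S$ we can choose a basis and pull back $\Phi_d$. These sections glue to an element $\Phi(\alpha) \in M(S)$. It depends only on the isomorphism class of $\alpha$, and commutes with arbitrary base change in $\Sm_k$.

\textbf{Additivity.}
We claim that $\Phi(\alpha_1 \sqcup \alpha_2) = \Phi(\alpha_1) + \Phi(\alpha_2)$. It suffices to check this for the universal pair, and so at the generic points of $B_d \times B_e$. There $\alpha_1$ and $\alpha_2$ are good. The group $\Gm$ acts on $B_d \times B_e$ by rescaling the unit $u_2$, and preserves its components. So at a generic point, the nonzero values taken by $u_1$ and $u_2$ are disjoint. Thus $\alpha_1 \sqcup \alpha_2$ is good, and the claim follows from the additivity of Construction \ref{con:Phi}.

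\textbf{Conclusion.}
Passing from framed to oriented correspondences, we obtain an additive map of presheaves $\pi_0\Corr(-,X \times \Gm) \to M$. By (F2) it induces a map $\E(X \times \Gm) \to M$. Formula \eqref{eq:degree-one} holds at the generic points of $B_1$, hence everywhere. In particular the identity correspondence of $X \times \Gm$ is sent to $n \in M(X \times \Gm)$. The restriction of our map to the summand $\E_1X$ is therefore the required factorization.
\end{proof}

\begin{corollary} \label{cor:criterion}
For $M \in \HI(k)$ the following are equivalent.
\begin{enumerate}
\item $M$ is balanced.
\item Morel's transfers on $M_{-1}$ are independent of the choice of generators, for all finite field extensions.
\item $M_{-1}$ is an effective homotopy module, with finite \'etale transfers given by the maps $\Tr^z$.
\item $\ul\pi_0(f_1M)$ is a homotopy module.
\end{enumerate}
\end{corollary}
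\begin{proof}
Each of (2) and (3) implies (1) by definition, and (4) implies (1) by Corollary \ref{cor:necessary}. Assume that $M$ is balanced. By Theorem \ref{thm:main},
\begin{equation} \label{eq:rep}
M_{-1}(X) = \Hom_{\HI(k)}(\E_1X,M) \qquad (X \in \Sm_k).
\end{equation}

\textbf{Proof of (2).}
Let $L/K$ be a finite extension. By \eqref{eq:rep}, any element of $M_{-1}(L)$ is the image of an element of $(\E_1X)_{-1}(L)$ under a map $\E_1X \to M$, for some $X$. Morel's transfers are natural in the sheaf, so it is enough to treat $\E_1X$. This sheaf is a contraction, so Morel's theorem \cite[Chapters 4 and 5]{Mor12} applies to it.

\textbf{Proof of (3).}
The right hand side of \eqref{eq:rep} is functorial for framed correspondences in $X$. So $M_{-1} \in \HI_0(k)$, by (F1). To compare the finite \'etale transfers with $\Tr^z$, we reduce as before to the sheaves $\E_1X$, and apply Lemma \ref{lem:module}(2).

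\textbf{Proof of (4).}
Let $\mathcal C \subset \SH^{S^1}(k)$ be the localizing subcategory generated by the objects $G_X = \Sigma^\infty_{S^1}X_+ \wedge \Gm$, with the $t$-structure generated by the same objects. The functor $\Omega_\Gm\colon \mathcal C \to \SH^{S^1}(k)$ is conservative and left $t$-exact by construction, and right $t$-exact by (S2). Since $\Omega_\Gm f_1M \simeq M_{-1}$, the object $f_1M$ lies in the heart $\mathcal C^\heartsuit$.

Every object $A$ of this heart is a quotient of a sum of truncations $\tau_{\le 0}G_X$: take one summand for each section of $\Omega_\Gm A$, and test surjectivity after applying $\Omega_\Gm$. The functor $\ul\pi_0\colon \mathcal C^\heartsuit \to \HI(k)$ preserves colimits and sends $\tau_{\le 0}G_X$ to $\F_1X$. Hence $N = \ul\pi_0(f_1M)$ has a presentation
\[ \bigoplus_i \F_1X_i \to \bigoplus_j \F_1Y_j \to N \to 0. \]
The sheaf $N$ is balanced, because $N_{-1} = M_{-1}$. By Theorem \ref{thm:main}, the second map factors through the quotient $P = \bigoplus_j \E_1Y_j$. So $N$ is the cokernel of $\bigoplus_i \F_1X_i \to P$. Each map $\F_1X_i \to P$ is a section of $P_{-1}(X_i)$, and is therefore the composite of $s_{X_i}$ with a morphism $\E_1X_i \to P$ in $\HI_0(k)$. Since $s_{X_i}$ is an epimorphism, $N$ is the cokernel of a morphism in $\HI_0(k)$.
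\end{proof}

\begin{corollary} \label{cor:half}
If $k$ is not formally real, then every sheaf of $\Z[1/2]$-modules in $\HI(k)$ satisfies the conditions of Corollary \ref{cor:criterion}, and $s_X[1/2]$ is an isomorphism for all $X \in \Sm_k$. If $k$ is formally real, then there is a sheaf of $\Q$-vector spaces in $\HI(k)$ which satisfies none of them.
\end{corollary}
\begin{proof}
Suppose that $k$ is not formally real. For every field $K$ over $k$, the group $W(K)$ is killed by a power of $2$. The fundamental ideal of $GW(K)$ embeds in $W(K)$, so the elements $\lr v - 1$ are $2$-primary torsion. If $2$ is invertible on $M$, then the $\lr v$ act trivially on $M_{-1}$ by (S3), and $M$ is balanced. In particular $\F_1X \to \F_1X[1/2]$ factors through $s_X$, so that $s_X[1/2]$ is injective. It is surjective by Proposition \ref{prop:epi}.

If $k$ is formally real, take $M \otimes \Q$, where $M$ is the sheaf of Theorem \ref{thm:counter} for $L = k(\sqrt{-1})$.
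\end{proof}

\begin{remark} \label{rmk:open}
The construction in Section \ref{sec:counter} needs a quadratic extension of constant fields. If all finite extensions of $k$ have odd degree, for instance if $k$ is algebraically closed, then we do not know whether every $M \in \HI(k)$ is balanced. Theorem \ref{thm:main} and Corollaries \ref{cor:criterion} and \ref{cor:half} hold over such fields too. They reduce the question to quadratic extensions of function fields, and to the prime $2$.
\end{remark}

\end{document}
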